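\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
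\newcommand{\cW}{\mathcal{W}}
\newcommand{\oX}{\mathring{X}}
\newcommand{\oPi}{\mathring{\Pi}}

\title[Plabic Graphs and Generalized Deodhar Parametrizations]{Plabic Graphs and Generalized Deodhar Parametrizations for Positroid Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpman proved that the Deodhar parametrizations of a positroid variety are the boundary measurement maps of a special class of plabic graphs, the bridge graphs. We extend this correspondence to all reduced plabic graphs. The dense Deodhar component of an open Richardson variety is the locus where certain subspaces, one for each chamber of a reduced wiring diagram, lie in their generic Schubert cells. We show that these chambers may be replaced by any maximal weakly separated collection of chamber sets: in every open Richardson variety of type $A$, the resulting locus is again a torus. In a positroid variety, these tori are exactly the images of the boundary measurement maps of reduced plabic graphs, and the face labels are given by an explicit rule. The class cannot be enlarged, since any collection of chamber sets which defines a torus in a positroid variety defines one of these. Reduced words alone account for all plabic parametrizations in $\Gr(k,n)$ if and only if $\min(k,n-k)\leq 2$.
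\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The Grassmannian $\Gr(k,n)$ is stratified by \emph{open positroid varieties} $\oPi$. Each of them meets the totally nonnegative Grassmannian in one of the cells of \citet{Pos06}. Each is also the isomorphic image of an open Richardson variety $\oX_u^w$ under the projection $\pi_k:\Fl(n)\to\Gr(k,n)$ \citep{KLS13}. These two descriptions lead to two kinds of coordinate chart.

The first kind is combinatorial. A reduced plabic graph $G$ for $\oPi$ has a boundary measurement map, which identifies the nonzero edge weights of $G$, modulo gauge, with an open torus $T_G\subseteq\oPi$ \citep{Pos06,MS17}. We call this map a \emph{plabic parametrization}. The second kind is Lie-theoretic. A reduced word for $w$ determines a decomposition of $\oX_u^w$ whose dense component is a torus \citep{Deo85}, and \citet{MR04} gave coordinates on this torus. Composing with $\pi_k$ gives a \emph{Deodhar parametrization} of $\oPi$. Settling a conjecture of Lam, \citet{Kar16} proved that the Deodhar parametrizations are exactly the plabic parametrizations of \emph{bridge graphs}, which are assembled from lollipops by attaching bridges along the boundary one at a time.

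This leaves the remaining plabic parametrizations without a counterpart in Deodhar's theory. They occur in every $\Gr(k,n)$ with $3\leq k\leq n-3$. The purpose of this paper is to supply the counterpart.

Our starting point is a description of Deodhar's torus which does not mention the order of the letters in a word. Write a flag $V_\bullet\in\oX_u^w$ as $bwB_+$, with $b$ upper unitriangular. For certain sets $A\subseteq[n]$, called \emph{$w$-chamber sets}, the span $V_A$ of the columns of $b$ indexed by $A$ depends only on $V_\bullet$. For any collection $\cA$ of $w$-chamber sets, put
\begin{equation}\label{defR}
\cR_u^w(\cA)=\{V_\bullet\in\oX_u^w\mid V_A\text{ lies in its generic Schubert cell for all }A\in\cA\},
\end{equation}
where ``generic'' refers to a generic point of $\oX_u^w$. If $\cA$ consists of the chambers of a reduced wiring diagram for $w$, this is the dense Deodhar component. \citet{LZ98} showed that the collections arising from wiring diagrams are the maximal \emph{strongly} separated ones, and they introduced the larger class of \emph{weakly} separated collections. Our first result says that Deodhar's torus exists for the larger class, in every Richardson variety.

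\begin{thm}\label{torus}
Let $u\leq w$ in $S_n$, and let $\cW$ be a maximal weakly separated collection of $w$-chamber sets. Then $\cR_u^w(\cW)$ is a torus of dimension $d=\ell(w)-\ell(u)$. Its coordinate ring is generated by the chamber minors $m_A$ of Definition~\ref{minor}, for $A\in\cW$, and their inverses. There is an isomorphism $(\CC^\times)^d\to\cR_u^w(\cW)$ which carries $(\RR^+)^d$ onto the totally nonnegative part of $\oX_u^w$.
\end{thm}

We call such an isomorphism a \emph{generalized Deodhar parametrization}. It is determined by $\cW$ up to an invertible monomial change of variables with positive coefficients. When $\cW$ comes from a reduced word, the Marsh--Rietsch parametrization is an example. If $u\leq w$ in $k$-Bruhat order and $\pi_k(\oX_u^w)=\oPi$, we say that $(u,w)$ \emph{represents} $\oPi$, and composing with $\pi_k$ gives a generalized Deodhar parametrization of $\oPi$. We can now state the main theorem.

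\begin{thm}\label{main}
Let $\oPi$ be an open positroid variety in $\Gr(k,n)$. The following conditions on a subset $T\subseteq\oPi$ are equivalent.
\begin{enumerate}
\item[(a)] $T=T_G$ for some reduced plabic graph $G$.
\item[(b)] $T=\pi_k(\cR_u^w(\cW))$, where $(u,w)$ represents $\oPi$ and $\cW$ is a maximal weakly separated collection of $w$-chamber sets.
\item[(c)] $T$ is a torus, and $T=\pi_k(\cR_u^w(\cA))$, where $(u,w)$ represents $\oPi$ and $\cA$ is an arbitrary collection of $w$-chamber sets.
\end{enumerate}
Given $\cW$ as in \textup{(b)}, the face labels of $G$ are the sets $\lambda(A)$ of Definition~\ref{label}, for $A\in\cW$. In particular, every plabic parametrization is a generalized Deodhar parametrization, and every generalized Deodhar parametrization of $\oPi$ is a plabic parametrization up to a monomial change of variables.
\end{thm}

The equivalence of (a) and (b) removes the restriction to bridge graphs from Karpman's correspondence. Condition (c) shows that the notion of weak separation is not an arbitrary choice: no other collection of chamber sets produces a new torus.

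Here is an example in which reduced words do not suffice. The pair $u=321654$, $w=654321$ represents the dense positroid variety in $\Gr(3,6)$, and every subset of $[6]$ is a $w$-chamber set. Let
\begin{align*}
\cF&=\{123,\,234,\,345,\,456,\,156,\,126,\,125,\,134,\,135,\,356\},\\
\cW&=\cF\cup\{\emptyset,\,1,\,6,\,12,\,16,\,56,\,1234,\,2345,\,3456,\,12345,\,23456,\,123456\}.
\end{align*}
Then $\cW$ is a maximal weakly separated collection. For this pair $(u,w)$, the rule $\lambda$ brings a set to size three by inserting its largest missing elements or deleting its smallest elements. For instance, $\lambda(1)=156$ and $\lambda(2345)=345$. Hence $\lambda(\cW)=\cF$, and $\cR_u^w(\cW)$ projects onto $T_G$, where $G$ is the plabic graph with a hexagonal face $135$ and square faces $125$, $134$, $356$. The sets $125$ and $134$ have no preimages under $\lambda$ except themselves, and they are not strongly separated. So no reduced word gives this torus.

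Several earlier papers are close to this one. \citet{TW13} and \citet{Sin25} found networks for all Deodhar components attached to Grassmannian permutations. \citet{Kar18} carried the bridge construction over to the Lagrangian Grassmannian, \citet{GLSBS22} generalized it to arbitrary Richardson and braid varieties using $3$D plabic graphs, and \citet{Mar26} studied affine Deodhar diagrams. In all of these works the Deodhar components are indexed by subwords of a word. \citet{CLSBW23} describe an arbitrary reduced plabic graph in terms of flags in a different way, by converting the graph into a Demazure weave.

We rely on the theory of weak separation developed by \citet{LZ98}, \citet{DKK10} and \citet{OPS15}, on the twist of \citet{MS17}, and on the Poisson geometry of \citet{GY09}. The idea that chamber minors are twisted Pl\"ucker coordinates is due to \citet{GL22,GL23}, who treat Grassmannian $w$. Lemmas~\ref{reduce} and~\ref{twist} below are a version for anti-Grassmannian $u$, which we prove directly.

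Section~\ref{back} collects the results we quote, and Section~\ref{tori} proves Theorem~\ref{torus}. In Section~\ref{forward} we attach a plabic graph to each torus of the form \eqref{defR} in a positroid variety. Section~\ref{converse} goes the other way and completes the proof of Theorem~\ref{main}. In Section~\ref{words} we determine which plabic tori come from reduced words, and we show that Theorem~\ref{torus} does not extend to the smaller strata.

\section{Background}\label{back}

\subsection{Notation for sets, minors and tori}

We write $[a]=\{1,\dots,a\}$ and $[a,c]=\{a,\dots,c\}$. For $w\in S_n$ we put $w[j]=\{w(1),\dots,w(j)\}$, and we identify $w$ with the matrix sending the basis vector $e_j$ to $e_{w(j)}$. Sets of equal size are ordered by comparing their sorted elements one at a time.

The minor of a matrix with rows $L$ and columns $A$ is $\Delta_{L,A}$. The \emph{flag minor} $\Delta_A$ is $\Delta_{[|A|],A}$. For a subspace $P\subseteq\CC^n$, the \emph{pivot set} $\piv(P)$ consists of the positions of the first nonzero coordinates of the nonzero vectors in $P$. It is the unique smallest index of a nonzero Pl\"ucker coordinate of $P$, and it labels the Schubert cell containing $P$.

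A \emph{torus} is a variety isomorphic to some $(\CC^\times)^d$.

\begin{lem}\label{torilem}
Let $T$ be a torus of dimension $d$.
\begin{enumerate}
\item If an open subset $T'\subseteq T$ is a torus, then $T'=T$.
\item Suppose the variety $T$ is defined over $\RR$, and $\Omega$ is a contractible connected component of $T(\RR)$. Then some isomorphism $(\CC^\times)^d\to T$ carries $(\RR^+)^d$ onto $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
A morphism of tori is a translate of a homomorphism, so it has closed image. This gives (1). It also shows that the group law on $T$ with a given origin is unique. If we place the origin in $\Omega$, the group law is therefore defined over $\RR$. The real points of a real algebraic torus form a product of copies of $\RR^\times$, $S^1$ and $\CC^\times$. Since the identity component $\Omega$ is contractible, only $\RR^\times$ occurs, and the torus is split.
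\end{proof}

\subsection{Flag varieties and Richardson varieties}

Let $B_+$ and $B_-$ be the upper and lower triangular subgroups of $\GL(n)$. Let $U_\pm$ be their unipotent radicals, and let $H$ be the diagonal subgroup. We take $\Fl(n)=\GL(n)/B_+$, so $V_j$ is the span of the first $j$ columns of a representative of $V_\bullet$. Put
\[
\oX_u=U_-uB_+/B_+,\qquad \oX^w=U_+wB_+/B_+,\qquad \oX_u^w=\oX_u\cap\oX^w .
\]
A flag lies in $\oX_u$ if and only if $\piv(V_j)=u[j]$ for all $j$. Let $X_u$ be the closure of $\oX_u$. With $w$ fixed, we write
\[
Y_u=X_u\cap\oX^w .
\]
For $u\leq w$, this is an irreducible normal affine variety of dimension $\ell(w)-\ell(u)$ \citep{Bri02}. It contains $\oX_u^w$ as a dense open subset.

\subsection{Chamber sets and weak separation}

A set $A\subseteq[n]$ is a \emph{$w$-chamber set} if
\[
a<c,\quad w^{-1}(a)<w^{-1}(c),\quad c\in A\qquad\Longrightarrow\qquad a\in A .
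\]
The sets $[j]$ and $w[j]$ are $w$-chamber sets, and so are unions and intersections of $w$-chamber sets. For a reduced word $\mathbf{w}$ of $w$, let $\cC(\mathbf{w})$ consist of the sets $v[j]$, where $0\leq j\leq n$ and $v$ is the product of an initial segment of $\mathbf{w}$. These sets label the $\ell(w)+n+1$ chambers of the wiring diagram of $\mathbf{w}$.

Two sets $A,A'$ are \emph{strongly separated} if $A\setminus A'$ lies entirely on one side of $A'\setminus A$. They are \emph{weakly separated} if, possibly after exchanging them, $|A|\leq|A'|$ and no element of $A\setminus A'$ lies between two elements of $A'\setminus A$. For sets of equal size, this says that there is no increasing sequence of four elements which alternates between $A\setminus A'$ and $A'\setminus A$. A collection is strongly or weakly separated if each pair of its members is. ``Maximal'' always refers to inclusion.

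\begin{thm}\label{purity}
Let $w\in S_n$.
\begin{enumerate}
\item \textup{\citep{LZ98}} The maximal strongly separated collections of $w$-chamber sets are the collections $\cC(\mathbf{w})$.
\item \textup{\citep{DKK10,OPS15}} Every maximal weakly separated collection of $w$-chamber sets has $\ell(w)+n+1$ members.
\end{enumerate}
\end{thm}

In particular, each $\cC(\mathbf{w})$ is also maximal as a weakly separated collection. The sets $[j]$ and $w[j]$ are strongly separated from every $w$-chamber set, so they belong to every maximal collection.

\subsection{Positroid varieties}

Let $u\leq_k w$ in the $k$-Bruhat order of \citet{BS98}. Then $\pi_k$ maps $\oX_u^w$ isomorphically onto an open positroid variety $\oPi$, and every open positroid variety arises in this way \citep{KLS13}. The totally nonnegative part of $\oX_u^w$ maps onto the positroid cell $\Pi_{>0}$, the set of points of $\oPi$ whose Pl\"ucker coordinates are nonnegative. This cell is homeomorphic to $\RR^d$, where $d=\dim\oPi$ \citep{Pos06}.

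The \emph{bounded affine permutation} of $\oPi$ is the bijection $f:\ZZ\to\ZZ$ with $f(c+n)=f(c)+n$ and
\begin{equation}\label{deff}
f(w(j))=\begin{cases}u(j)+n&1\leq j\leq k,\\ u(j)&k<j\leq n.\end{cases}
\end{equation}
Let $M$ be a $k\times n$ matrix whose row span lies in $\oPi$, and index its columns $M_c$ periodically. Then $f(c)$ is the least $r\geq c$ such that $M_c$ lies in the span of $M_{c+1},\dots,M_r$ \citep[Section 5]{KLS13}. In particular, $c\leq f(c)\leq c+n$.

We read subsets of $[n]$ modulo $n$. For $a\in\ZZ$, let $N_a=\{c\mid c\leq a<f(c)\}$. These $k$-element sets form the reverse Grassmann necklace. Write $\leq_a$ for the order on $k$-element sets obtained by choosing representatives in $[a-n+1,a]$. The \emph{positroid} of $\oPi$ is
\[
\cM=\{I\mid I\leq_a N_a\text{ for all }a\}.
\]
The Pl\"ucker coordinate $\Delta_I$ is positive on $\Pi_{>0}$ if $I\in\cM$, and vanishes on $\oPi$ otherwise \citep{Oh11,KLS13}. Hence $\Pi_{>0}$ is both open and closed in $\oPi(\RR)$.

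\subsection{Plabic graphs and their parametrizations}

We refer to \citet{Pos06} for reduced plabic graphs. We use them only through the two theorems quoted in this subsection. Label each face of a reduced plabic graph $G$ for $\oPi$ by the sources of the trips which have that face on their left. The boundary faces then receive the labels $N_a$. Let $\cF(G)$ be the collection of face labels.

\begin{thm}[{\citealp[Theorems 1.3--1.5]{OPS15}}]\label{ops}
The collections $\cF(G)$ are the maximal weakly separated subsets of $\cM$ which contain all the $N_a$. Each has $d+1$ members. Any two of them are connected by mutations. A mutation exchanges $Lac$ and $Lbe$, where $a<b<c<e$ and the sets $Lab$, $Lbc$, $Lce$, $Lae$ are present. Here $Lac$ means $L\cup\{a,c\}$.
\end{thm}

The cited statement uses target labels; ours is its mirror image. Let $\cH$ be the collection of $k$-element sets $I$ such that, for all integers $i$ and $j$,
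\begin{equation}\label{hull}
i<j,\quad f(i)>f(j),\quad j\in I\qquad\Longrightarrow\qquad i\in I .
\end{equation}
The following reformulation is also essentially contained in \citet{OPS15}.

\begin{lem}\label{hulllem}
The collection $\cH$ consists of the members of $\cM$ which are weakly separated from all the $N_a$. Hence the collections $\cF(G)$ are the maximal weakly separated subsets of $\cH$.
\end{lem}

\begin{proof}
Let $I\in\cH$, and choose representatives in $[a-n+1,a]$. If $i\in N_a\setminus I$ and $j\in I\setminus N_a$, then $f(i)>a\geq f(j)$, so $j<i$ by \eqref{hull}. Thus $I\setminus N_a$ precedes $N_a\setminus I$. This gives both weak separation and $I\leq_aN_a$.

Conversely, let $I\in\cM$ be weakly separated from each $N_a$. If $I\neq N_a$, then $I\leq_aN_a$ implies that the first element of the symmetric difference lies in $I$ and the last lies in $N_a$. Weak separation then forces $I\setminus N_a$ to precede $N_a\setminus I$. Now suppose $i<j$ and $f(i)>f(j)$, and take $a=f(j)$. Then $a-n<i<j\leq a$, with $i\in N_a$ and $j\notin N_a$. So we cannot have $j\in I$ and $i\notin I$.
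\end{proof}

Let $M$ represent a point of $\oPi$. For $c\in[n]$, let $I_c$ index the basis chosen greedily from $M_c,M_{c+1},\dots,M_{c+n-1}$. The \emph{right twist} $\tau(M)$ is the $k\times n$ matrix whose columns are determined by
\[
\langle\tau(M)_c,M_a\rangle=\delta_{ac}\qquad\text{for all }a\in I_c .
\]
For a collection $\cG$ of $k$-element sets, put
\[
Z(\cG)=\{V\in\oPi\mid\Delta_I(V)\neq0\text{ for all }I\in\cG\}.
\]

\begin{thm}[{\citealp{MS17}}]\label{ms}
The twist induces an automorphism $\tau$ of $\oPi$. Let $G$ be a reduced plabic graph for $\oPi$. Then the Pl\"ucker coordinates indexed by $\cF(G)$, taken up to a common scalar, identify $Z(\cF(G))$ with $(\CC^\times)^d$. The boundary measurement map is an isomorphism from the torus of edge weights modulo gauge onto
\[
T_G=\tau^{-1}\bigl(Z(\cF(G))\bigr).
\]
\end{thm}

More precisely, Theorem 7.1 of that paper says that the composite of the boundary measurement map, the twist and the face Pl\"ucker map is an isomorphism of tori. So $\tau(T_G)$ is the image of a section of the face Pl\"ucker map. It is therefore closed in $Z(\cF(G))$, and equal to it by dimension. The positive edge weights map onto $\Pi_{>0}$ \citep{Pos06}.

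\subsection{Poisson brackets}

On $n\times n$ matrices $(x_{ia})$, consider the row and column derivations
\[
\rho_{il}=\sum_a x_{la}\frac{\partial}{\partial x_{ia}},\qquad
\gamma_{ac}=\sum_i x_{ic}\frac{\partial}{\partial x_{ia}} .
\]
The standard Poisson bracket is
\begin{equation}\label{bracket}
\{g,h\}=\sum_{i,l}\sgn(l-i)\,\rho_{il}g\,\rho_{li}h+\sum_{a,c}\sgn(c-a)\,\gamma_{ac}g\,\gamma_{ca}h .
\end{equation}
Expanding the definitions gives the identity
\begin{equation}\label{casimir}
\sum_{i,l}\rho_{il}g\,\rho_{li}h=\sum_{a,c}\gamma_{ac}g\,\gamma_{ca}h .
\end{equation}
We call $g$ and $h$ \emph{log-canonical} if $\{g,h\}/gh$ is constant. The next lemma is the classical limit of the quasi-commutation criterion of \citet{LZ98}.

\begin{lem}\label{logcan}
If $A$ and $A'$ are weakly separated, then $\Delta_A$ and $\Delta_{A'}$ are log-canonical. The converse holds when $|A|=|A'|$.
\end{lem}

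\begin{proof}
A flag minor is killed by $\rho_{il}$ for $l<i$, so the first sum in \eqref{bracket} vanishes. Thus
\begin{equation}\label{flagbracket}
\{\Delta_A,\Delta_{A'}\}=\sum_{a\in A\setminus A'}\ \sum_{c\in A'\setminus A}\sgn(c-a)\,\gamma_{ac}\Delta_A\,\gamma_{ca}\Delta_{A'} .
\end{equation}
Suppose $A$ and $A'$ are as in the definition of weak separation, with $|A|\leq|A'|$. Then the sign depends only on $a$. By the Pl\"ucker relations, each inner sum equals $\pm\Delta_A\Delta_{A'}$.

Now let $|A|=|A'|$, and choose a bijection $\sigma:A\setminus A'\to A'\setminus A$. Take a matrix whose first $|A|$ rows are the vectors $e_i$ for $i\in A\cap A'$ and $e_a+e_{\sigma(a)}$ for $a\in A\setminus A'$. At this matrix, \eqref{flagbracket} gives
\[
\frac{\{\Delta_A,\Delta_{A'}\}}{\Delta_A\Delta_{A'}}=\sum_a\sgn(\sigma(a)-a).
\]
If the sets are not weakly separated, we may assume that $a<c<a'<c'$ with $a,a'\in A\setminus A'$ and $c,c'\in A'\setminus A$. Replacing the pairs $(a,c),(a',c')$ in $\sigma$ by $(a,c'),(a',c)$ changes the sum by $2$.
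\end{proof}

The bracket makes $\GL(n)$ a Poisson--Lie group, $B_+$ a Poisson subgroup, and $\Fl(n)$ a Poisson homogeneous space. The derivations $\rho_{ii}$ generate the action of $H$ on $\Fl(n)$.

\begin{thm}[{\citealp[Theorem 0.4]{GY09}}]\label{gy}
The $H$-orbits of symplectic leaves of $\Fl(n)$ are the open Richardson varieties.
\end{thm}

We use three consequences. Each $Y_u$ is a Poisson subvariety. The Poisson bivector vanishes at the point $wB_+$, so the map $b\mapsto bwB_+$ from $B_+$ to $\oX^w$ is Poisson. Finally, a rational function on $Y_u$ which is killed by all Hamiltonian vector fields and all the $\rho_{ii}$ is constant.

\subsection{Chamber minors and Deodhar tori}

Write $V_\bullet\in\oX^w$ as $bwB_+$ with $b\in U_+$. The matrix $b$ is unique up to adding multiples of column $a$ to column $c$, where $a<c$ and $w^{-1}(a)<w^{-1}(c)$. So for a $w$-chamber set $A$, the minors $\Delta_{L,A}(b)$ are regular functions on $\oX^w$, and the span $V_A$ of the columns indexed by $A$ is well defined. These minors are eigenfunctions for $H$, which acts on $b$ by conjugation.

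\begin{defn}\label{minor}
Let $u\leq w$, and let $A$ be a $w$-chamber set. Let $u_A$ be the pivot set of $V_A$ at a generic point of $Y_u$. The \emph{chamber minor} $m_A$ is the function $\Delta_{u_A,A}(b)$ on $Y_u$.
\end{defn}

On $Y_u$ we have $\Delta_{L,A}=0$ unless $L\geq u_A$. Hence \eqref{defR} reads
\[
\cR_u^w(\cA)=\{V_\bullet\in\oX_u^w\mid m_A(V_\bullet)\neq0\text{ for all }A\in\cA\}.
\]
We have $u_{[j]}=[j]$ and $m_{[j]}=1$. We also have $V_{w[j]}=V_j$, so $m_{w[j]}$ is the ratio of the Pl\"ucker coordinates of $V_j$ indexed by $u[j]$ and $w[j]$. Thus $\oX_u^w$ is the subset of $Y_u$ on which no $m_{w[j]}$ vanishes.

The Deodhar components for a reduced word $\mathbf{w}$ are obtained by fixing the Schubert cell of each flag $bvB_+$, as $v$ runs over the products of initial segments of $\mathbf{w}$ \citep[Section 4]{MR04}. The subspaces in these flags are the $V_A$ with $A\in\cC(\mathbf{w})$. So the dense Deodhar component is $\cR_u^w(\cC(\mathbf{w}))$. The Marsh--Rietsch parametrization is a real isomorphism from $(\CC^\times)^d$ onto this component, and it carries $(\RR^+)^d$ onto the totally nonnegative part of $\oX_u^w$ \citep[Proposition 5.2 and Theorem 11.3]{MR04}.

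\section{From weakly separated collections to tori}\label{tori}

Fix $w$ and a maximal weakly separated collection $\cW$ of $w$-chamber sets. We prove the following statement by induction on $\ell(u)$.

\begin{prop}\label{laurent}
Let $u\leq w$ and $d=\ell(w)-\ell(u)$. There are pairwise log-canonical, algebraically independent functions $y_1,\dots,y_d$ on $Y_u$, each a Laurent monomial in the $m_A$ with $A\in\cW$, such that
\[
\CC[Y_u][\,m_A^{-1}\mid A\in\cW\,]=\CC[y_1^{\pm1},\dots,y_d^{\pm1}].
\]
\end{prop}

\subsection{The Schubert cell}

The case where $u$ is the identity follows from known results, as we now explain. Here $Y_u=\oX^w$ and $m_A=\Delta_A(b)$. We will use twice the following observation: if a Laurent polynomial in independent variables is algebraic over the field generated by some of the variables, then it involves no others.

Extend $\cW$ to a maximal weakly separated collection $\widetilde\cW$ of arbitrary subsets of $[n]$. By Theorem~\ref{purity}, it has $\binom{n+1}{2}$ nonempty members. As in \citet{OPS15}, replace each $A\in\widetilde\cW$ by $A\cup[n+|A|+1,2n]$. This gives a weakly separated collection of $n$-element subsets of $[2n]$, which we extend to a maximal one. Apply Theorems~\ref{ops} and~\ref{ms} to the dense positroid variety in $\Gr(n,2n)$, at the matrix $[\,x\mid\mathrm{Id}\,]$ with $x$ generic. We find that every flag minor of $x$ is a Laurent polynomial in a set of independent functions which includes the $\Delta_A(x)$ for $\emptyset\neq A\in\widetilde\cW$. Flag minors are invariant under left multiplication by $U_-$, so they generate a field of transcendence degree at most $\binom{n+1}{2}$. By the observation, only the $\Delta_A$ with $A\in\widetilde\cW$ appear.

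Restrict to $U_+$. No flag minor vanishes identically there, each $\Delta_{[j]}$ equals $1$, and each entry $b_{ic}=\Delta_{[i-1]\cup\{c\}}(b)$ with $i<c$ is a flag minor. So $\CC[U_+]$ lies in the Laurent ring generated by the remaining $\binom n2$ minors from $\widetilde\cW$, which must be independent. The subring $\CC[\oX^w]$ has transcendence degree $\ell(w)$. By Theorem~\ref{purity}, it contains $\ell(w)$ of these minors, namely those indexed by $\cW$. Call them $y_1,\dots,y_{\ell(w)}$. The observation gives the required equality of rings.

It remains to check log-canonicity. Under the Poisson map $B_+\to\oX^w$, the function $m_A$ pulls back to $\Delta_A(b)/\prod_{a\in A}b_{aa}$. On $B_+$, formula \eqref{bracket} gives
\[
\{b_{aa},b_{ic}\}=(\delta_{ai}-\delta_{ac})\,b_{aa}b_{ic},
\]
so the diagonal entries are log-canonical with all minors. Lemma~\ref{logcan} completes the base case.

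\subsection{Two facts about the bracket}

The first fact is a standard property of the functions defining the boundary of $\oX_u^w$; compare \citet{Yak11}.

\begin{lem}\label{frozen}
For every rational function $h$ on $Y_u$,
\[
\{m_{w[j]},h\}=-m_{w[j]}\Bigl(\sum_{i\in u[j]}\rho_{ii}h+\sum_{i\in w[j]}\rho_{ii}h\Bigr).
\]
\end{lem}

\begin{proof}
Extend $h$ to a rational function on $\Fl(n)$, and lift it to $\GL(n)$. Let $g=\Delta_{L,[j]}$. Then $\gamma_{ac}g=0$ for $c<a$, and $\gamma_{ca}h=0$ for $a\leq c$. So \eqref{bracket} and \eqref{casimir} give
\[
\{g,h\}=\sum_{i,l}\sgn(l-i)\,\rho_{il}g\,\rho_{li}h,\qquad \sum_{i,l}\rho_{il}g\,\rho_{li}h=0 .
\]
If $L=u[j]$, then $\rho_{il}g$ vanishes over $X_u$ for $l<i$. Hence $\{g,h\}=-g\sum_{i\in L}\rho_{ii}h$ there. If $L=w[j]$, then $\rho_{il}g$ vanishes over $\oX^w$ for $l>i$. Hence $\{g,h\}=g\sum_{i\in L}\rho_{ii}h$ there. The function $m_{w[j]}$ is the ratio of these two minors.
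\end{proof}

\begin{lem}\label{separate}
Let $y_1,\dots,y_d$ be pairwise log-canonical $H$-eigenfunctions which are algebraically independent and generate the function field of $Y_u$. Let $\mathfrak D$ be the linear span of the derivations $y_s^{-1}\{y_s,\cdot\}$ and $\rho_{ii}$. Then the Laurent monomials in the $y_s$ are joint eigenvectors for $\mathfrak D$, and their joint eigenvalues are distinct.
\end{lem}

\begin{proof}
The hypotheses say that each $y_s$ is a joint eigenvector, so each monomial is one too. If two monomials have the same eigenvalues, their ratio is killed by the $\rho_{ii}$ and Poisson commutes with the whole function field. By Theorem~\ref{gy}, the ratio is constant.
\end{proof}

\subsection{Passing to a boundary divisor}

We now carry out the inductive step. Let $u'\leq w$ be different from the identity, and choose $i$ such that $u=s_iu'<u'$. Assume Proposition~\ref{laurent} for $u$. We write $u'_A$ and $m'_A$ for the generic pivot sets and chamber minors on $Y_{u'}$. The variety $Y_{u'}$ is a prime divisor in the normal variety $Y_u$. Let $\nu$ be the order of vanishing along it.

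\emph{Step 1: the leading term of $m_A$ is $m'_A$.} Let $\xi(t)\in U_+$ be the elementary matrix with entry $t$ in position $(i,i+1)$. It preserves $\oX^w$. It also preserves $X_u$, since $s_iu>u$. So we have a morphism
\[
\psi:\CC\times Y_{u'}\to Y_u,\qquad(t,V_\bullet)\mapsto\xi(t)V_\bullet .
\]
This map adds $t$ times row $i+1$ of $b$ to row $i$. Hence
\begin{equation}\label{rowop}
\psi^*\Delta_{L,A}=\begin{cases}\Delta_{L,A}+t\,\Delta_{s_iL,A}&\text{if }i\in L,\ i+1\notin L,\\ \Delta_{L,A}&\text{otherwise.}\end{cases}
\end{equation}
Choose $j$ with $u[j]\neq u'[j]$, and put $F=m_{w[j]}$ and $F'=m'_{w[j]}$. Recall that $w[j]\in\cW$. By \eqref{rowop}, we have $\psi^*F=tF'$. So the image of $\psi$ properly contains the divisor $Y_{u'}$, and $\psi$ is dominant. The $t$-adic order of $\psi^*g$ is a valuation centered on $Y_{u'}$, so it is a positive integer multiple of $\nu(g)$. Taking $g=F$ shows that the two are equal.

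For a set $L$, let $L^-$ be the smaller of $L$ and $s_iL$. The operation $L\mapsto L^-$ is order preserving. Since $\psi$ is dominant, \eqref{rowop} shows that $u_A=(u'_A)^-$. Put $\delta_A=0$ if $u_A=u'_A$, and $\delta_A=1$ otherwise. Applying \eqref{rowop} once more gives
\begin{equation}\label{leading}
\psi^*m_A=t^{\delta_A}m'_A+(\text{terms of higher order in }t).
\end{equation}

\emph{Step 2: the valuation $\nu$ is monomial.} Write a Laurent polynomial $g$ in $y_1,\dots,y_d$ as a sum of terms $g_1,\dots,g_r$ with distinct exponents. We claim that
\begin{equation}\label{monomial}
\nu(g)=\min_p\nu(g_p).
\end{equation}
Since $Y_{u'}$ is a Poisson subvariety, the maximal ideal of its local ring in $Y_u$ is a Poisson ideal. Hence $\nu(\{h,h'\})\geq\nu(h)+\nu(h')$ for all rational functions $h,h'$. Since $Y_{u'}$ is $H$-stable, we also have $\nu(\rho_{ii}h)\geq\nu(h)$. So no element of the space $\mathfrak D$ in Lemma~\ref{separate} decreases $\nu$. By that lemma, each $g_p$ is obtained from $g$ by applying a polynomial in a generic element of $\mathfrak D$. Thus $\nu(g_p)\geq\nu(g)$ for every $p$, which proves \eqref{monomial}.

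\emph{Step 3: restriction to the divisor.} By induction, each $m_A$ with $A\in\cW$ is a unit of $\CC[y_1^{\pm1},\dots,y_d^{\pm1}]$, so it is a scalar multiple of a monomial. Since $\nu(F)=1$, the monomials with $\nu=0$ form a lattice of rank $d-1$. Choose a basis of this lattice, and let $y'_1,\dots,y'_{d-1}$ be the restrictions of its members to $Y_{u'}$. These functions are algebraically independent by \eqref{monomial}. They are pairwise log-canonical because restriction is a Poisson map. By \eqref{leading}, they are Laurent monomials in the $m'_A$. Let $\Lambda$ be the Laurent ring which they generate.

Every regular function on $Y_{u'}$ extends to a regular function on $Y_u$. By \eqref{monomial}, all terms of the extension have $\nu\geq0$. Hence
\[
\CC[Y_{u'}]\subseteq\Lambda\subseteq\CC[Y_{u'}][\,(m'_A)^{-1}\mid A\in\cW\,].
\]
It remains to show that each $m'_A$ is a unit of $\Lambda$. Apply Lemma~\ref{separate} to the functions $y'_s$ on $Y_{u'}$. The element $F'\in\Lambda$ is an $H$-eigenfunction, and it is log-canonical with each $y'_s$ by Lemma~\ref{frozen}. So it is a joint eigenvector, and must be a scalar multiple of a single monomial. Thus $F'$ is a unit of $\Lambda$.

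For any $A\in\cW$, the function $m_A/F^{\delta_A}$ is a scalar multiple of a monomial with $\nu=0$. Its restriction is therefore a unit of $\Lambda$. By \eqref{leading}, this restriction is $m'_A/(F')^{\delta_A}$. So $m'_A$ is a unit, and Proposition~\ref{laurent} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{torus}]
Since $\cW$ contains every $w[j]$, the ring in Proposition~\ref{laurent} is the coordinate ring of $\cR_u^w(\cW)$. This proves the first two assertions.

Let $\Omega$ be the totally nonnegative part of $\oX_u^w$. It is closed in the real points of $\oX_u^w$, because the totally nonnegative flag variety is closed. The Marsh--Rietsch parametrization shows that $\Omega$ is also open and contractible. By Theorem~\ref{purity}, each $A\in\cW$ lies in some $\cC(\mathbf{w})$, so $m_A$ does not vanish on $\Omega$. Thus $\Omega$ is a contractible component of the real points of $\cR_u^w(\cW)$, and Lemma~\ref{torilem} applies.
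\end{proof}

\section{From chamber sets to plabic graphs}\label{forward}

Fix an open positroid variety $\oPi$ of dimension $d$, with $f$ and $\cH$ as in Section~\ref{back}. We first show that each chamber minor is a twisted Pl\"ucker coordinate, up to a unit. We then show that Pl\"ucker coordinates from $\cH$ can define a torus only if they are weakly separated.

\subsection{Anti-Grassmannian permutations and labels}

A permutation is \emph{anti-Grassmannian} if it decreases on $[k]$ and on $[k+1,n]$. As in \citet[Section 3.1]{Kar16}, we reduce to the case where $u$ has this form. At most one such pair $(u,w)$ represents $\oPi$. Indeed, $u[k]$ is the pivot set of the points of $\oPi$, which determines $u$, and then \eqref{deff} determines $w$.

\begin{lem}\label{anti}
Let $(u,w)$ represent $\oPi$. Then $\oPi$ is also represented by a pair $(u',w')$ with $u'$ anti-Grassmannian. Every $w$-chamber set $A$ is a $w'$-chamber set, and the two chamber minors indexed by $A$ give the same function on $\oPi$.
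\end{lem}

\begin{proof}
If $u$ is not anti-Grassmannian, choose $j\neq k$ with $us_j>u$. Then $ws_j>w$, and $(us_j,ws_j)$ represents $\oPi$ \citep[Section 3.1]{Kar16}. Passing from $w$ to $ws_j$ only removes a condition from the definition of a chamber set.

Suppose $b\in U_+$ and $bws_jB_+\in\oX_{us_j}$. The flag $bwB_+$ differs from this one exactly in its $j$th subspace. Since $us_j>u$, it follows that $bwB_+\in\oX_u$. The two flags have the same $k$th subspace, and their chamber minors are computed from the same matrix $b$. Now iterate.
\end{proof}

\emph{From now on, unless we say otherwise, $(u,w)$ is the representative with $u$ anti-Grassmannian.} Put $J=u[k]$ and $K=w[k]$.

\begin{defn}\label{label}
Let $A$ be a $w$-chamber set, and let $S=w^{-1}(A)$. List
\[
[k]\setminus S=\{i_1>i_2>\cdots\},\qquad S\setminus[k]=\{j_1<j_2<\cdots\}.
\]
Let $r$ be the largest index for which $i_r$ and $j_r$ both exist and $u(i_r)<u(j_r)$. If there is no such index, let $r=0$. The \emph{label} of $A$ is
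\[
\lambda(A)=\bigl(K\setminus\{w(i_1),\dots,w(i_r)\}\bigr)\cup\{w(j_1),\dots,w(j_r)\}.
\]
\end{defn}

By Lemma~\ref{anti}, this also assigns labels to the chamber sets of every other representative. With the conventions $i_0=k+1$ and $j_0=k$, we have
\begin{equation}\label{lattice}
\lambda(A)=\bigl(A\cup w[i_r-1]\bigr)\cap w[j_r].
\end{equation}
Since $u$ is anti-Grassmannian, $u(i_s)$ increases with $s$ and $u(j_s)$ decreases with $s$.

\begin{lem}\label{retract}
For every $w$-chamber set $A$, we have $\lambda(A)\in\cH$. Every $I\in\cH$ is a $w$-chamber set, and $\lambda(I)=I$.
\end{lem}

\begin{proof}
In \eqref{hull} we may take $i\in[n]$, and then $j\leq f(j)<f(i)\leq2n$. By \eqref{deff}, we have $f(w(1))>\dots>f(w(n))$. So the conditions with $j\leq n$ say exactly that $I$ is a $w$-chamber set. Next, $f(w(p))>f(w(q)+n)$ holds exactly when $p\leq k<q$ and $u(p)>u(q)$. Hence $\cH$ consists of the $k$-element $w$-chamber sets $I$ such that
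\begin{equation}\label{cross}
u(p)<u(q)\quad\text{for all }p\in[k]\setminus w^{-1}(I)\text{ and }q\in w^{-1}(I)\setminus[k].
\end{equation}
The set $\lambda(A)$ is a chamber set by \eqref{lattice}. It satisfies \eqref{cross} because $u(i_s)\leq u(i_r)<u(j_r)\leq u(j_{s'})$ for $1\leq s,s'\leq r$. If $I\in\cH$, the two lists in Definition~\ref{label} have the same length, and \eqref{cross} shows that $r$ is this length. So $\lambda(I)=I$.
\end{proof}

\subsection{Chamber minors and the twist}

\begin{lem}\label{reduce}
We have $u_I=J$ for all $I\in\cH$. Moreover, there are nowhere vanishing regular functions $z_1,\dots,z_n$ on $\oX_u^w$ such that, for every $w$-chamber set $A$,
\begin{equation}\label{factor}
m_A=\pm\frac{m_{\lambda(A)}}{m_K}\prod_{a\in u_A}z_a .
\end{equation}
\end{lem}

\begin{proof}
For a flag $bwB_+\in\oX_u^w$, write $bw=yuC$ with $y\in U_-$ and $C\in B_+$. The columns of $b$ indexed by $A$ are the columns of $bw$ indexed by $S=w^{-1}(A)$. Left multiplication by $U_-$ preserves pivot sets. So $\piv(V_A)$ is the pivot set of the span of the columns of $uC$ indexed by $S$.

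Up to rescaling its columns, a matrix $C\in B_+$ arises in this way if and only if $uCw^{-1}\in U_-B_+$. This condition is open, and it is nonempty because $\oX_u^w$ is nonempty. We may therefore compute $u_A$ with a generic $C\in B_+$.

Column $j$ of $uC$ is then a generic vector supported on $u[j]$. Add the columns $j\in S$ in increasing order. Each one contributes as a new pivot the smallest element of $u[j]$ which is not yet a pivot. A column $j\leq k$ contributes $u(j)$. Column $j_1$ contributes the smaller of $u(i_1)$ and $u(j_1)$, or $u(j_1)$ if $i_1$ does not exist. Continuing in this way, column $j_s$ contributes $u(i_s)$ for $s\leq r$ and $u(j_s)$ for $s>r$. Hence
\[
u_A=u(S^*),\qquad\text{where }S^*=\bigl(S\setminus\{j_1,\dots,j_r\}\bigr)\cup\{i_1,\dots,i_r\}.
\]
For $A\in\cH$ this gives $S^*=[k]$, so $u_A=J$.

Multiplication by $y^{-1}$ changes a Pl\"ucker coordinate by a combination of smaller ones, and the coordinates of $V_A$ smaller than $u_A$ vanish. Therefore
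\[
m_A=\pm\Delta_{S^*,S}(C).
\]
In particular, $m_{w[j]}=\pm C_{11}\cdots C_{jj}$. So $z_{u(j)}=C_{jj}$ defines a nowhere vanishing regular function on $\oX_u^w$.

The sets $S$ and $S^*$ agree outside the interval $D=[i_r,j_r]$, and $C$ is triangular. Thus
\[
m_A=\pm\Delta_{S^*\cap D,\,S\cap D}(C)\prod_{j\in S^*\setminus D}C_{jj}.
\]
Replacing $A$ by $\lambda(A)$ leaves $D$, $S\cap D$ and $S^*\cap D$ unchanged, and it replaces $S^*$ by $[k]$. Dividing the two formulas gives
\[
\frac{m_A}{m_{\lambda(A)}}=\pm\prod_{j\in S^*}C_{jj}\Big/\prod_{j\in[k]}C_{jj},
\]
which is \eqref{factor}.
\end{proof}

\begin{lem}\label{twist}
Let $V_\bullet\in\oX_u^w$. Let $M$ be the matrix with row span $V_k$ whose columns indexed by $J$ form the identity. Then $m_I(V_\bullet)=\Delta_I(\tau(M))$ for all $I\in\cH$.
\end{lem}

\begin{proof}
Since $u_I=J$, it suffices to find $b\in U_+$ such that $V_\bullet=bwB_+$ and the rows of $b$ indexed by $J$ form $\tau(M)$. Let $E_{\geq a}$ be the span of $e_a,\dots,e_n$. Because $\piv(V_j)=u[j]$ and $u$ is anti-Grassmannian,
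\begin{equation}\label{flag}
V_j=V_k\cap E_{\geq u(j)}\quad(j\leq k),\qquad V_j=V_k+E_{\geq u(j)}\quad(j>k).
\end{equation}

Let $c=w(j)$, and suppose first that $M_c\neq0$. Let $v\in V_k$ be the vector with coordinates $v_a=\langle\tau(M)_c,M_a\rangle$. Its coordinates indexed by $J$ form the column $\tau(M)_c$, and $v_c=1$. It has two further properties.
\begin{enumerate}
\item If $c<a<f(c)$, then $v_a=0$, where indices are read modulo $n$. Indeed, $M_c$ is not in the span of $M_{c+1},\dots,M_a$, so this span has a basis indexed by a subset of $I_c\setminus\{c\}$.
\item If $a\in J$ and $c<a\leq n$, then $v_a=0$. Indeed, $M_a$ is not in the span of $M_1,\dots,M_{a-1}$, so $a\in I_c\setminus\{c\}$.
\end{enumerate}
Define column $c$ of $b$ to be $b_c=(v_1,\dots,v_c,0,\dots,0)^T$. By (2), its coordinates indexed by $J$ still form $\tau(M)_c$. If $j\leq k$, then $f(c)=u(j)+n$, and (1) gives $b_c=v\in E_{\geq u(j)}$. If $j>k$, then $f(c)=u(j)$, and (1) gives $v-b_c\in E_{\geq u(j)}$. In both cases $b_c\in V_j$, by \eqref{flag}.

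If $M_c=0$, then $\tau(M)_c=0$ and $c\notin J$. Also $f(c)=c$, so $j>k$ and $u(j)=c$. In this case take $b_c=e_c$, which lies in $V_j$ by \eqref{flag}.

The matrix $b$ is upper unitriangular, and $b_{w(j)}\in V_j$ for all $j$. Hence $V_\bullet=bwB_+$.
\end{proof}

The two lemmas give the following formula, for every collection $\cA$ of $w$-chamber sets:
\begin{equation}\label{key}
\pi_k\bigl(\cR_u^w(\cA)\bigr)=\tau^{-1}\bigl(Z(\lambda(\cA))\bigr).
\end{equation}
By Lemma~\ref{anti}, it holds for every pair $(u,w)$ representing $\oPi$.

\subsection{Proving the labels are weakly separated}

\citet{OPS15} showed that a cluster of Pl\"ucker coordinates on the Grassmannian is weakly separated. We need a statement of this kind for any positroid variety, assuming only that the coordinates define a torus.

\begin{prop}\label{forces}
If $\cG\subseteq\cH$ and $Z(\cG)$ is a torus, then $\cG$ is weakly separated.
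\end{prop}

\begin{proof}
Let $I,I'\in\cG$, and put
\[
\beta=\frac{\{\Delta_I,\Delta_{I'}\}}{\Delta_I\Delta_{I'}} .
\]
By \eqref{flagbracket}, this is a rational function on $\Gr(k,n)$ which is regular on $Z(\cG)$. By Lemma~\ref{logcan}, it is enough to show that $\beta$ is constant on $\Gr(k,n)$.

Fix a reduced plabic graph $G$ for $\oPi$, and write $x_L=\Delta_L$ for $L\in\cF(G)$. By Lemma~\ref{hulllem}, each of $I$ and $I'$ is a face label of some reduced plabic graph for $\oPi$. Each mutation in Theorem~\ref{ops} corresponds to a relation
\[
\Delta_{Lac}\Delta_{Lbe}=\Delta_{Lab}\Delta_{Lce}+\Delta_{Lae}\Delta_{Lbc}.
\]
So $\Delta_I=\Phi(x)$ and $\Delta_{I'}=\Phi'(x)$ on the whole Grassmannian, where $\Phi$ and $\Phi'$ are ratios of homogeneous polynomials with positive coefficients. By Lemma~\ref{logcan}, there are constants $\kappa_{LL'}$ with $\{x_L,x_{L'}\}=\kappa_{LL'}x_Lx_{L'}$. Hence $\beta=Q(x)$, where
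\[
Q=\sum_{L,L'}\kappa_{LL'}\,\frac{\partial\log\Phi}{\partial\log x_L}\,\frac{\partial\log\Phi'}{\partial\log x_{L'}} .
\]
On the positive orthant, a logarithmic derivative of a polynomial with positive coefficients lies between $0$ and the degree. So $Q$ is defined and bounded there. All the $x_L$ are positive on $\Pi_{>0}$, and therefore $\beta$ is bounded on $\Pi_{>0}$.

Since $\cG\subseteq\cM$, the cell $\Pi_{>0}$ is a contractible component of the real points of $Z(\cG)$. By Lemma~\ref{torilem}, we may identify $Z(\cG)$ with $(\CC^\times)^d$ so that $\Pi_{>0}$ becomes $(\RR^+)^d$. Then $\beta$ restricts to a Laurent polynomial which is bounded on $(\RR^+)^d$, and such a Laurent polynomial is constant.

Thus $Q(x)$ is constant on $\oPi$. The function $Q$ is homogeneous of degree zero, and by Theorem~\ref{ms} the $x_L$ satisfy no homogeneous relation on $\oPi$. So $Q$ itself is constant, and $\beta$ is constant on $\Gr(k,n)$.
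\end{proof}

\begin{prop}\label{toplabic}
Let $(u,w)$ be any pair representing $\oPi$. Let $\cA$ be a collection of $w$-chamber sets such that $\cR_u^w(\cA)$ is a torus. Then $\pi_k(\cR_u^w(\cA))=T_G$ for a reduced plabic graph $G$ with $\lambda(\cA)\subseteq\cF(G)$. If $\cA$ is a maximal weakly separated collection of $w$-chamber sets, then $\lambda(\cA)=\cF(G)$.
\end{prop}

\begin{proof}
By \eqref{key}, the variety $Z(\lambda(\cA))$ is a torus. By Lemma~\ref{retract} and Proposition~\ref{forces}, the collection $\lambda(\cA)$ is a weakly separated subset of $\cH$. So it lies in some $\cF(G)$, by Lemma~\ref{hulllem}. Theorem~\ref{ms} and \eqref{key} show that $T_G$ is an open subset of $\pi_k(\cR_u^w(\cA))$. Both are tori, so they are equal by Lemma~\ref{torilem}.

Now suppose $\cA$ is a maximal weakly separated collection. It contains $\emptyset$, whose label is $K$, and it contains each $[a]$. Applying \eqref{factor} to $[a]$ gives
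\[
z_1\cdots z_a=\pm m_K/m_{\lambda([a])}.
\]
So by \eqref{factor} again, every $m_A$ with $A\in\cA$ is, up to sign, a Laurent monomial in the ratios $m_I/m_K$ with $I\in\lambda(\cA)\setminus\{K\}$. By Theorem~\ref{torus}, these $m_A$ generate a field of transcendence degree $d$. Hence $|\lambda(\cA)|\geq d+1=|\cF(G)|$.
\end{proof}

\section{From plabic graphs to chamber sets}\label{converse}

For the converse, the anti-Grassmannian representative $(u,w)$ serves for all graphs at once, because every face label is already a $w$-chamber set.

\begin{prop}\label{fromplabic}
Let $G$ be a reduced plabic graph for $\oPi$. Then $\cF(G)$ is contained in a maximal weakly separated collection $\cW$ of $w$-chamber sets. For every such $\cW$, we have $\pi_k(\cR_u^w(\cW))=T_G$.
\end{prop}

\begin{proof}
By Lemmas~\ref{hulllem} and~\ref{retract}, the face labels form a weakly separated collection of $w$-chamber sets, and $\lambda$ fixes each of them. So $\cW$ exists, and $\lambda(\cW)\supseteq\cF(G)$. By \eqref{key} and Theorem~\ref{ms}, the set $\pi_k(\cR_u^w(\cW))$ is open in $T_G$. It is a torus by Theorem~\ref{torus}, so it equals $T_G$ by Lemma~\ref{torilem}.
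\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{fromplabic} shows that (a) implies (b), and Theorem~\ref{torus} shows that (b) implies (c). Proposition~\ref{toplabic} shows that (c) implies (a), and it identifies the face labels.

Suppose $T_G=\pi_k(\cR_u^w(\cW))$. The plabic parametrization of $G$ is an isomorphism onto this torus which carries the positive weights onto $\Pi_{>0}$. So it is a generalized Deodhar parametrization for $\cW$. Any other differs from it by an automorphism of $(\CC^\times)^d$ which preserves $(\RR^+)^d$, that is, by a monomial change of variables with positive coefficients.
\end{proof}

The same tools describe the fibers of the correspondence.

\begin{cor}\label{fibers}
We have $T_G=T_{G'}$ if and only if $\cF(G)=\cF(G')$. Two maximal weakly separated collections $\cW$ and $\cW'$, possibly for different representatives of $\oPi$, give the same torus in $\oPi$ if and only if $\lambda(\cW)=\lambda(\cW')$.
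\end{cor}

\begin{proof}
If $T_G=T_{G'}$, then $Z(\cF(G)\cup\cF(G'))$ is a torus. By Proposition~\ref{forces}, the union is weakly separated, so $\cF(G)=\cF(G')$ by maximality. The converse follows from Theorem~\ref{ms}. The second statement now follows from Proposition~\ref{toplabic}.
\end{proof}

\section{Reduced words and bridge graphs}\label{words}

Call $T_G$ \emph{classical} if it is the projection of the dense Deodhar component for some reduced word and some representative of $\oPi$. By \citet[Theorem 1.1]{Kar16}, this means that $T_G$ is also the torus of a bridge graph. We can now recognize this property from the face labels.

\begin{prop}\label{classical}
The torus $T_G$ is classical if and only if $\cF(G)=\lambda(\cS)$ for some strongly separated collection $\cS$ of $w$-chamber sets.
\end{prop}

\begin{proof}
If $T_G$ comes from a reduced word, let $\cS$ consist of the chambers of that word. These are $w$-chamber sets by Lemma~\ref{anti}. By Proposition~\ref{toplabic} and Corollary~\ref{fibers}, we have $\lambda(\cS)=\cF(G)$.

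Conversely, $\cS$ lies in some $\cC(\mathbf{w})$ by Theorem~\ref{purity}. By \eqref{key}, the Deodhar torus of $\mathbf{w}$ projects onto an open subset of $T_G$. By Lemma~\ref{torilem}, this subset is all of $T_G$.
\end{proof}

\begin{cor}\label{range}
The plabic tori of all positroid varieties in $\Gr(k,n)$ are classical if and only if $\min(k,n-k)\leq2$.
\end{cor}

\begin{proof}
Suppose $3\leq k\leq n-3$, and take the dense positroid variety, so that $w(j)=n+1-j$. If $1\in\lambda(A)$ and $n\notin\lambda(A)$, then \eqref{lattice} forces $j_r=n$ and $i_r=1$, so $A=\lambda(A)$. This applies to the two sets
\[
[k-2]\cup\{k,k+1\}\qquad\text{and}\qquad[k-1]\cup\{k+2\}.
\]
They are weakly separated, so both lie in some $\cF(G)$. They are not strongly separated, so $T_G$ is not classical by Proposition~\ref{classical}.

Now let $\oPi$ and $G$ be arbitrary. If $\min(k,n-k)\leq1$, then $\cF(G)$ is itself strongly separated.

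Let $k=2$. For $I=\{a<c\}\in\cF(G)$, consider the chamber set $\hat I=I\cup[a]$. Since $I$ is a chamber set, $w^{-1}$ sends the new elements to numbers larger than every element of $w^{-1}(I)$. So passing to $\hat I$ only appends terms to the list $j_1,j_2,\dots$ in Definition~\ref{label}. The list $i_1,i_2,\dots$ is already exhausted, so $\lambda(\hat I)=I$. Two sets $[a]\cup\{c\}$ and $[a']\cup\{c'\}$ with $a\leq a'$ are strongly separated unless $a<a'<c<c'$. Weak separation of $\cF(G)$ excludes this pattern. So the sets $\hat I$ satisfy Proposition~\ref{classical}.

The case $k=n-2$ is the mirror image. If $I$ has complement $\{a<c\}$, put $\hat I=I\cap[c]$. Then $w^{-1}$ sends the deleted elements to numbers smaller than $w^{-1}(a)$ and $w^{-1}(c)$. This only appends terms to the list $i_1,i_2,\dots$, so $\lambda(\hat I)=I$. The complements $\{a\}\cup[c,n]$ of the sets $\hat I$ are strongly separated, as before.
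\end{proof}

We end with two remarks on the scope of these results.

\begin{rmk}
Like Karpman's theorem, our theorems concern the dense component only. For a reduced word, every nonempty stratum obtained by fixing the Schubert cells of the $V_A$ has the form $(\CC^\times)^p\times\CC^q$ \citep{Deo85}. This fails for weakly separated collections. Take $w=54321$ and
\[
\cW=\{\emptyset,\,1,\,5,\,12,\,14,\,15,\,23,\,24,\,34,\,45,\,123,\,234,\,345,\,1234,\,2345,\,12345\}.
\]
Consider the matrices $b\in U_+$ for which $\Delta_{24}=0$ and the other flag minors indexed by $\cW$ are nonzero. Solving for the entries of $b$ identifies this locus with $(\CC^\times)^8\times\CC$. The invertible coordinates are
\[
\Delta_5,\ \Delta_{14},\ \Delta_{15},\ \Delta_{23},\ \Delta_{45},\ \Delta_{234},\ \Delta_{345},\ \Delta_{2345},
\]
and the affine coordinate is $b_{23}$. The stratum on which $\piv(V_{24})=\{1,3\}$ is the subset where
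\[
b_{12}b_{34}=\frac{\Delta_{45}+\Delta_5\Delta_{14}}{\Delta_{14}\Delta_{15}}\cdot\frac{\Delta_{234}}{\Delta_{23}}\neq0 .
\]
It is isomorphic to $(\CC^\times)^7\times(\CC\setminus\{0,-1\})\times\CC$. Its units modulo scalars have rank $9$, equal to its dimension, yet it is not a torus. So it is not of the form $(\CC^\times)^p\times\CC^q$.
\end{rmk}

\begin{rmk}
Theorem~\ref{torus} holds for all $u\leq w$, but we have classified the tori of the form $\cR_u^w(\cA)$ only when $u\leq_kw$. We do not know whether, in an arbitrary open Richardson variety, every such torus comes from a weakly separated collection.
\end{rmk}

\end{document}
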